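\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Pontryagin numbers and circle actions\\ without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
Let the circle act smoothly on a compact oriented manifold, freely on a punctured
neighbourhood of each fixed point. R.~Pantilie and J.C.~Wood deduced from Bott's residue
formula that the Pontryagin numbers and the signature vanish, and that the Euler number is
even and counts the fixed points.\\
We give a short proof which needs no localization formula and no bordism construction.
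In dimension $2n$ we write down a one-form $\alpha$ and a connection for which each product
of Pontryagin forms of top degree is a constant multiple of the exact form $(\dd\alpha)^n$.}
\end{quote}

\section*{Introduction}

A circle action without fixed points forces the Pontryagin numbers of a compact oriented
manifold to vanish. One classical explanation is that there is a connection whose curvature
is annihilated by the generator of the action, so that the characteristic forms of top degree
are identically zero.

In this paper we show that, with one more observation, the same explanation proves the
theorem of Pantilie and Wood \cite[Theorem 1.1]{PanWoo}, which allows fixed points around
which the action is otherwise free (Theorem \ref{thm:main}). That theorem is the source of
their topological obstructions to harmonic morphisms with one-dimensional fibres.

The proof in \cite{PanWoo} rests on the residue formula of R.~Bott \cite{Bott}, as does the
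shorter version given by P.~Li and K.~Liu \cite[Proposition 3.4]{LiLiu}. With the proof of
that formula included, the argument has three parts. A characteristic number is concentrated
near the fixed points; each local contribution is evaluated, together with its sign; and the
formula is applied again, to the constant polynomial, to show that the signs cancel. There is
also an approach by bordism, due to K.~Kawakubo and F.~Uchida \cite{KawUch} for semi-free
actions, and to Bott and D.~Sullivan \cite{Sul}, using rational homology manifolds, in
general. It replaces the manifold by a signed sum of projective spaces, and again the signs
must then be shown to cancel.

We keep only the first part, for which we use the device of P.~Baum and J.~Cheeger
\cite{BauChe} of correcting the Levi-Civita connection along a Killing field. Our observation
is that, if the metric is flat near the fixed points, then the curvature $R$ of the corrected
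connection satisfies
\[
f(R)=\text{constant}\cdot(\dd\alpha)^n
\]
at \emph{every} point of the manifold. Here $f(R)$ is any product of Pontryagin forms of top
degree $2n$, and $\alpha$ is the smooth one-form used in the correction. Thus the cancellation
found in \cite{PanWoo} is already visible in the integrand. No local contribution has to be
evaluated, no limit is taken, and no signs are attached to the fixed points. As in
\cite{PanWoo}, the signature is then obtained from Hirzebruch's theorem.

The whole proof is in Section \ref{sec:main}. In Section \ref{sec:signs} we recover the
balance of signs as a by-product, and note that the hypothesis can be relaxed.

\section{An exact form for the Pontryagin numbers}\label{sec:main}

Throughout, $M^m$ is a compact oriented smooth manifold without boundary, $m\geq1$, on which
$S^1$ acts smoothly. We write $V$ for the vector field with flow $x\mapsto e^{it}\cdot x$, and
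$F$ for the set of fixed points, which is the zero set of $V$. In the terminology of
\cite{PanWoo}, a fixed point is an \emph{isolated singularity} if all the other points in some
neighbourhood of it have trivial isotropy group. This puts no restriction on the finite
isotropy groups away from $F$. When $4\nmid m$, the Pontryagin numbers and the signature are
zero by convention.

Besides Stokes' theorem and Poincar\'e duality, we use three textbook facts, none of which
concerns group actions.

\begin{itemize}
\item[(A)] \emph{Chern--Weil} \cite[Appendix C]{MilSta}. If $m=2n$ is divisible by four, each
Pontryagin number of $M$ equals $\int_Mf(R)$, where $f$ is a conjugation-invariant homogeneous
polynomial of degree $n$ on real $m\times m$ matrices, and $R$ is the curvature of any
connection on $TM$.
\item[(B)] \emph{Poincar\'e--Hopf} \cite[\S6]{Mil}. If a vector field on $M$ has invertible
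derivative at each zero, the Euler number $\chi(M)$ is the sum of the signs of the
determinants of these derivatives.
\item[(C)] \emph{Hirzebruch} \cite[Theorem 19.4]{MilSta}. The signature of $M$ is a rational
linear combination of its Pontryagin numbers.
\end{itemize}

Suppose that every fixed point is an isolated singularity. We recall the usual local model.
For $x\in F$, the exponential map of an invariant metric identifies the action near $x$ with
the linear action on $T_xM$. This representation is the sum of a trivial one and of copies of
$\C$ on which $z\in S^1$ acts by $z^{m_j}$, for positive integers $m_j$, the \emph{exponents}
at $x$. As non-zero vectors have trivial isotropy, the trivial summand is zero and every
$m_j=1$. Hence $m=2n$, and there is a chart from an invariant neighbourhood of $x$ onto a ball
about $0\in\C^n$ in which
\begin{equation}\label{e:model}
V(w)=Jw ,
\end{equation}
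where $J$ is the real $2n\times2n$ matrix of multiplication by $i$. We do not ask these charts
to preserve orientation, and so $J$ is the same in all of them.

In particular, $F$ is finite. Let $U$ be a union of smaller concentric open balls with
disjoint closures, one in each chart. By a partition of unity, choose a metric on $M$ which is
Euclidean on these balls. Averaging it over $S^1$ leaves it unchanged on $U$ and gives an
invariant metric $g$. Finally, by taking a radial bump function in each ball, choose a smooth
invariant function $\rho\geq0$ which is positive on $F$ and has compact support $K\subset U$.
If $F$ is empty, then $U=K=\emptyset$ and $\rho=0$.

We can now state and prove the theorem.

\begin{thm}[Pantilie--Wood]\label{thm:main}
Suppose that each fixed point of a smooth circle action on the compact oriented manifold $M^m$
is an isolated singularity. Then

{\rm (i)} every Pontryagin number of $M$ vanishes, and so does the signature;

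{\rm (ii)} $\chi(M)$ is the number of fixed points, and this number is even.
\end{thm}

\begin{proof}
(i) We may assume that $m=2n$ is divisible by four. Let $\nabla$ be the Levi-Civita connection
of $g$. Define a one-form $\alpha$ and a connection $D$ on $TM$ by
\begin{equation}\label{e:def}
\alpha=\frac{g(V,\cdot\,)}{g(V,V)+\rho}\;,\qquad D_XY=\nabla_XY-\alpha(X)\,\nabla_YV .
\end{equation}
The denominator is everywhere positive, so both are smooth on all of $M$. Both are invariant,
because $g$, $V$ and $\rho$ are. Let $R$ be the curvature of $D$ and let $f$ be as in (A). We
claim that
\begin{equation}\label{e:key}
f(R)=f(J)\,(-\dd\alpha)^n\qquad\text{on }M .
\end{equation}
It suffices to check this on the open sets $U$ and $M\setminus K$, which cover $M$.

On each ball of $U$, $\nabla$ is the ordinary derivative, so $\nabla_YV=JY$ by
\eqref{e:model}. Thus $D$ has connection matrix $-\alpha J$ and, since $\alpha\wedge\alpha=0$,
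curvature matrix $-(\dd\alpha)J$. As $f$ is homogeneous of degree $n$, this gives
\eqref{e:key}.

On $M\setminus K$ we have $\alpha(V)=1$, so $D_VY=\nabla_VY-\nabla_YV=\Lie_VY$, where $\Lie$
denotes the Lie derivative. The invariance of $\alpha$ and of $D$ now gives, respectively,
\begin{align*}
\iota_V\dd\alpha&=\Lie_V\alpha-\dd(\alpha(V))=0 ,\\
R(V,X)Y&=\Lie_V(D_XY)-D_X(\Lie_VY)-D_{\Lie_VX}Y=0 .
\end{align*}
So both sides of \eqref{e:key} are annihilated by $\iota_V$. They have top degree and $V$ has
no zeros on $M\setminus K$, so both are zero there. This proves the claim.

Since $(\dd\alpha)^n=\dd\bigl(\alpha\wedge(\dd\alpha)^{n-1}\bigr)$, Stokes' theorem and
\eqref{e:key} give $\int_Mf(R)=0$. Assertion (i) follows by (A) and (C).

(ii) As $\det J=1$, \eqref{e:model} and (B) show that $\chi(M)$ is the number of points of
$F$. If $F$ is empty we are done. Otherwise $m=2n$, and by Poincar\'e duality $\chi(M)$ has
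the parity of the middle Betti number $b_n$. The intersection form on $H^n(M;\mathbb{R})$ is
non-degenerate. It is skew-symmetric for odd $n$, and by (i) it is symmetric of signature zero
for even $n$. In either case $b_n$ is even.
\end{proof}

\section{Signs and exponents of the fixed points}\label{sec:signs}

We keep the hypothesis of Theorem \ref{thm:main}. For $x\in F$, put $\epsilon(x)=1$ if the
chart of \eqref{e:model} preserves orientation, and $\epsilon(x)=-1$ if it does not. The next
relation is an essential step in \cite{PanWoo} and \cite{LiLiu}. Although it was not needed
above, it can be read off from the same form $\alpha$ by a standard integration.

\begin{prop}\label{prop:signs}
We have $\sum_{x\in F}\epsilon(x)=0$.
\end{prop}

\begin{proof}
We may assume that $F\neq\emptyset$, so $m=2n$. Define $\alpha$ by \eqref{e:def}. The argument
above shows, for $n$ of either parity, that $(\dd\alpha)^n=0$ outside $K$.

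In the ball of $U$ about $x$, take a concentric closed ball $B$, of radius $r$, whose interior
contains the corresponding part of $K$, and orient it as a subset of $\C^n$. Write
$w_j=u_j+iv_j$ and $\lambda=\sum_j(u_j\,\dd v_j-v_j\,\dd u_j)$. On $\partial B$ we have
$\alpha=r^{-2}\lambda$, so Stokes' theorem gives
\[
\int_B(\dd\alpha)^n=r^{-2n}\int_{\partial B}\lambda\wedge(\dd\lambda)^{n-1}
=r^{-2n}\int_B(\dd\lambda)^n=(2\pi)^n .
\]
Hence $0=\int_M(\dd\alpha)^n=(2\pi)^n\sum_{x\in F}\epsilon(x)$.
\end{proof}

\begin{rem}
1) Proposition \ref{prop:signs} gives a second proof that the number of fixed points is even,
which does not use the signature.

2) The proof of Theorem \ref{thm:main} works whenever the fixed points are isolated and all
have the same exponents $m_1,\dots,m_n$. One replaces $J$ by the real matrix of
$(w_1,\dots,w_n)\mapsto(im_1w_1,\dots,im_nw_n)$, whose determinant $(m_1\cdots m_n)^2$ is
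again positive. This extension also follows from Bott's formula.

3) Some condition on the exponents is needed. The action
$z\cdot[w_0,w_1,w_2]=[w_0,zw_1,z^2w_2]$ on $\C P^2$ has three fixed points, with exponents
$(1,2)$, $(1,1)$ and $(1,2)$, and $\C P^2$ has Pontryagin number $3$. In this example the
constant in \eqref{e:key} is not the same on all three balls.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BauChe}
P.~Baum and J.~Cheeger, Infinitesimal isometries and Pontryagin numbers,
\emph{Topology} \textbf{8} (1969), 173--193.

\bibitem{Bott}
R.~Bott, Vector fields and characteristic numbers,
\emph{Michigan Math. J.} \textbf{14} (1967), 231--244.

\bibitem{KawUch}
K.~Kawakubo and F.~Uchida, On the index of a semi-free $S^1$-action,
\emph{J. Math. Soc. Japan} \textbf{23} (1971), 351--355.

\bibitem{LiLiu}
P.~Li and K.~Liu, Some remarks on circle action on manifolds, arXiv:1008.4826.

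\bibitem{Mil}
J.W.~Milnor, \emph{Topology from the differentiable viewpoint},
University Press of Virginia, 1965.

\bibitem{MilSta}
J.W.~Milnor and J.D.~Stasheff, \emph{Characteristic classes},
Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem{PanWoo}
R.~Pantilie and J.C.~Wood, Topological restrictions for circle actions and harmonic morphisms,
arXiv:math/0007140.

\bibitem{Sul}
D.~Sullivan, A stratified rational homology manifold version of the Atiyah--Bott fixed point
theorem, \emph{J. Differential Geom.} \textbf{70} (2005), 325--328.

\end{thebibliography}

\end{document}
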